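\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\BH}{\mathbb{H}}
\newcommand{\CV}{\mathcal{V}}
\newcommand{\CU}{\mathcal{U}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\rank}{\mathrm{rank}}
\newcommand{\area}{\mathrm{area}}

\title{Ranks of hyperbolic $3$-orbifolds via drilling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a Kleinian group with $k$ generators has at most $Ck^2$ conjugacy classes of maximal finite subgroups that are cyclic, where $C$ is universal. In particular, if the singular locus of a hyperbolic $3$-orbifold is a link, the number of its components is bounded in terms of the rank of the fundamental group.
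\end{abstract}
\maketitle

\section{Introduction}

Let $\Gamma$ be a \emph{Kleinian group}, that is, a discrete subgroup of $\PSL_2\BC$. The \emph{singular locus} of the orbifold
$$O=\BH^3/\Gamma$$
is the projection of the axes of the elliptic elements of $\Gamma$. It is a trivalent graph, some of whose components may be circles or lines, and each edge is labelled by the order of the corresponding rotation group. The conjugacy classes of nontrivial maximal finite subgroups of $\Gamma$ can be read off from this graph. The noncyclic ones correspond to vertices, and the cyclic ones to components without vertices.

We ask whether the number of these classes is controlled by the \emph{rank} of $\Gamma$, its minimal number of generators. Sullivan \cite{Sullivan} answered the corresponding question for parabolic subgroups: the number of cusps is at most linear in the rank. For torsion, Feighn--Mess \cite{FM} proved that a finitely generated Kleinian group has finitely many conjugacy classes of finite subgroups. To our knowledge, no bound depending only on the rank was known, even when $O$ is closed and its singular locus is a link.

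To see the difficulty, suppose that the underlying space of $O$ is $S^3$ and that the singular locus is a link with components of orders $p_1,\ldots,p_N$. Then
$$H_1(\Gamma;\BZ)=\BZ/p_1\oplus\cdots\oplus\BZ/p_N.$$
If the orders share a prime factor, it follows that $\rank(\Gamma)\geq N$. If they are pairwise coprime, the abelianization is cyclic and we learn nothing. In that case most of the orders are large, so most components are the cores of deep Margulis tubes. But rank does not bound the number of deep tubes: a hyperbolic surface bundle with fiber of genus $2$ has rank at most $5$, and can have as many of them as we like.

\begin{theorem}\label{main}
There is a universal constant $C$ such that a Kleinian group generated by $k\geq1$ elements has at most $Ck^2$ conjugacy classes of maximal finite subgroups that are cyclic.
\end{theorem}

This gives a uniform Feighn--Mess theorem for all Kleinian groups whose finite subgroups are cyclic, for instance those without involutions. For links, it reads as follows.

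\begin{corollary}
If $O$ is an orientable hyperbolic $3$-orbifold whose singular locus is a link with $N$ components, of arbitrary orders, then
$$\rank(\pi_1O)\geq\sqrt{N/C}.$$
\end{corollary}

The closest earlier estimates are of two kinds. The homological argument above works in any $3$-orbifold, one prime at a time; see Lackenby \cite{Lackenby}. For lattices, Samet \cite{Samet} bounded the number of conjugacy classes of maximal finite subgroups linearly in the covolume, but rank does not bound covolume. Biringer--Souto \cite{BSthick} describe the hyperbolic $3$-manifolds of bounded rank, with constants that depend on a lower bound for the injectivity radius. Here, the thin part is what we are trying to count. The dimension matters too: a finitely generated discrete group of isometries of $\BH^4$ can have infinitely many conjugacy classes of elliptic elements, see \cite{Potyagailo}.

Our proof drills out the singular circles of large order, lifts a generating set to the drilled orbifold, and modifies the subgroup it generates step by step. Chains of subgroups were used to study rank by Kapovich--Weidmann \cite{KW} and Souto \cite{Souto}. Biringer--Souto \cite{BS} control the convex cores of such subgroups through the intrinsic geometry of their boundaries, after collapsing the thin parts, and we also use both of these devices. One of our modifications is a relative of the Arzhantseva--Ol'shanskii move \cite{AO}. The number of steps in our chain is not bounded in terms of the rank. What we show is that progress is made in at most $2k$ of the steps, and that each of these accounts for at most $Ck$ circles.

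Two questions are left open. Theorem \ref{main} does not count the noncyclic maximal finite subgroups. Also, we do not know whether the exponent $2$ can be lowered. It cannot go below $1$, since a free product of $k$ finite cyclic groups is Kleinian.

\subsection*{Organization of the paper}
In Section \ref{proof} we deduce Theorem \ref{main} from four statements, which are proved in the four remaining sections. Section \ref{prelim} collects background, and deals with singular lines and circles of small order. Section \ref{thom} introduces the cohomology classes that measure progress. Section \ref{hulls} counts cusps using the area of convex hull boundaries, and Section \ref{moves} constructs the chain of subgroups.

\section{The proof of Theorem \ref{main}}\label{proof}

Throughout, $C$ and $c$ are positive universal constants that may change from line to line, and $|O|$ is the underlying space of an orbifold $O$.

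Let $\Gamma$ be a Kleinian group with $k$ generators. An elementary group has at most four conjugacy classes of maximal finite subgroups, so we assume that $\Gamma$ is nonelementary. As the theorem only concerns the isomorphism type of $\Gamma$, Fact \ref{models} lets us assume that $\Gamma$ is geometrically finite. Set $O=\BH^3/\Gamma$.

\begin{lemma}[Lines and small orders, see \S\ref{smallsection}]\label{small}
At most $Ck$ components of the singular locus of $O$ are lines. For each prime $\ell$, at most $k$ components are circles of order divisible by $\ell$.
\end{lemma}

So the issue is to count circles of large order. Fix a universal constant $D$, large enough for the proofs in \S\ref{hulls} and \S\ref{moves}, and let $K_1,\ldots,K_N$ be the circle components whose orders satisfy
$$p_j\geq Dk.$$
We may suppose that $N\geq1$. By Fact \ref{models},
$$O\setminus(K_1\cup\cdots\cup K_N)\cong\BH^3/G$$
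for a geometrically finite Kleinian group $G$, with a torus cusp in place of each $K_j$. Let $q:G\to\Gamma$ be the natural surjection, and let $R$ be its kernel.

Let $\CV\subset\partial\BH^3$ be the set of parabolic fixed points of these $N$ cusps. A point of $\CV$ has \emph{type} $j$ if it corresponds to $K_j$. The stabilizer $P_v\cong\BZ^2$ of a point $v$ of type $j$ contains a meridian $m_v$, and we set $s_v=m_v^{p_j}$. The elements $s_v$ generate $R$, and
$$R\cap P_v=\langle s_v\rangle,\qquad q(P_v)\cong\BZ\times\BZ/p_j.$$
By \emph{coordinates at $v$} we mean upper half-space coordinates $(z,t)\in\BC\times(0,\infty)$ in which $v=\infty$ and the shortest nontrivial translation in $P_v$ has length $1$.

For a subgroup $H<G$, write $H_v=H\cap P_v$. A \emph{cusp of $H$} will mean the $H$-orbit of a point $v\in\CV$ with $H_v\neq1$, and its \emph{rank} is that of $H_v$. Let
$$T(H)\subset\{1,\ldots,N\}$$
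be the set of types of cusps of $H$. The elements of $H$ that are powers of some $s_v$ generate a normal subgroup of $H$. We denote the quotient by $\bar H$, and note that $q$ induces a map $\bar H\to\Gamma$. Finally, let
$$\delta(H)=b_1^{(2)}(H)-b_0^{(2)}(H)+1,$$
where the $b_i^{(2)}$ are $L^2$-Betti numbers. This quantity is at most the rank of $H$, see \S\ref{cocycles}.

\begin{definition}
A finitely generated subgroup $H<G$ is \emph{admissible} if $q(H)=\Gamma$, $\delta(H)\leq k$ and $\rank(\bar H)\leq k$. A \emph{move} from $H$ to a subgroup $H'<G$ is a homomorphism $f:H\to H'$ with $q\circ f=q$, such that
\begin{enumerate}
\item the restriction of $f$ to each $H_v$ is conjugation by an element of $G$,
\item $H'$ is generated by $f(H)$ and at most one element $s_u$, where the type of $u$ lies in $T(H)$,
\item $\delta(H')\leq\delta(H)$.
\end{enumerate}
\end{definition}

A move induces a surjection $\bar H\to\bar H'$, so moves preserve admissibility. Lifts to $G$ of $k$ generators of $\Gamma$ generate an admissible subgroup. From there, moves allow us to pick up the torsion of any $K_j$.

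\begin{lemma}[Finding torsion, see \S\ref{moves}]\label{finding}
Let $H$ be admissible and let $j\in\{1,\ldots,N\}$. Then a finite sequence of moves leads from $H$ to a subgroup $H'$ that either is geometrically infinite, or has a cusp $v$ of type $j$ such that $q(H'_v)$ has nontrivial torsion.
\end{lemma}

To record progress, we associate to each $K_j$ a class $e_j\in H^2(\Gamma;\BZ)$, and set
$$J(H)=\{\,j\ |\ \text{the pullback of $e_j$ to $H^2(\bar H;\BZ)$ is nonzero}\,\}.$$

\begin{lemma}[Progress is rare, see \S\ref{thom}]\label{progress}
The classes $e_j$ can be chosen so that the following hold for admissible $H$.
\begin{enumerate}
\item If $v$ has type $j$ and $q(H_v)$ has nontrivial torsion, then $j\in J(H)$.
\item $J(H)\subset T(H)$.
\item Along any sequence of moves starting at $H$, the set $J$ is nondecreasing and changes at most $2k$ times.
\end{enumerate}
\end{lemma}

It remains to limit the progress made in a single move. Call an admissible subgroup $H$ \emph{large} if it is geometrically infinite, or if there is some $v\in\CV$ with $[P_v:H_v]\geq Dk$ such that, in coordinates at $v$, the convex hull of the limit set of $H$ contains $\{t\geq2\}$.

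\begin{proposition}[Counting cusps, see \S\ref{hulls}]\label{counting}
Let $H$ be admissible.
\begin{enumerate}
\item If $H$ is large, then $N\leq|T(H)|+Ck$.
\item If $H$ is not large, then $|T(H)|\leq|J(H)|+Ck$.
\item If there is a move from $H$ to $H'$, then $|T(H')|\leq|T(H)|+Ck$.
\item If $\rank(H)\leq k$, then $|T(H)|\leq Ck$.
\end{enumerate}
\end{proposition}

Together, these statements bound the number of circles of large order.

\begin{claim}\label{theclaim}
We have $N\leq Ck^2$.
\end{claim}

\begin{proof}
Let $H_0$ be generated by lifts of $k$ generators of $\Gamma$. Apply Lemma \ref{finding} for $j=1,\ldots,N$ in turn, stopping as soon as a large subgroup appears. By parts (1) and (3) of Lemma \ref{progress}, we obtain a sequence of moves
$$H_0\longrightarrow H_1\longrightarrow\cdots\longrightarrow H_n$$
in which no $H_i$ with $i<n$ is large, and either $H_n$ is large or $J(H_n)=\{1,\ldots,N\}$. In both cases,
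$$N\leq|T(H_n)|+Ck.$$
Proposition \ref{counting} gives $|J(H_0)|\leq|T(H_0)|\leq Ck$ and, for $i<n$,
$$|J(H_{i+1})|\leq|T(H_{i+1})|\leq|J(H_i)|+Ck.$$
Since $J$ changes at most $2k$ times, $|J(H_i)|\leq(2k+1)Ck$ for all $i$. The same inequalities then give $|T(H_n)|\leq(2k+2)Ck$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We must count the components of the singular locus that are lines or circles. By Lemma \ref{small} there are at most $Ck$ lines. A circle of order less than $Dk$ has order divisible by a prime less than $Dk$, so by the same lemma there are at most $Dk^2$ of these. The other circles are counted by Claim \ref{theclaim}.
\end{proof}

\section{Preliminaries}\label{prelim}

\subsection{Geometric finiteness and drilling}\label{gf}
We refer to \cite{BMP} for orbifolds and to \cite{Bowditch} for geometric finiteness. Suppose that $H$ is a nonelementary geometrically finite Kleinian group. Then $\BH^3/H$ is the interior of a compact orbifold, whose boundary components either have negative Euler characteristic or are Euclidean cross sections of rank two cusps. The convex core is compact outside of any neighborhood of the cusps. Every point of the limit set $\Lambda(H)$ is either a conical limit point or a bounded parabolic fixed point.

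\begin{fact}\label{models}
Every finitely generated Kleinian group is isomorphic to a geometrically finite one. If $\Gamma$ is nonelementary and geometrically finite, and $K$ is a union of circle components of the singular locus of $O=\BH^3/\Gamma$, then $O\setminus K$ admits a geometrically finite hyperbolic structure with a torus cusp at each component of $K$.
\end{fact}

Both statements are standard consequences of hyperbolization for orbifolds \cite{BLP,BMP}. For the first, one applies it to a compact core \cite{FM}. For the second, the usual change of metric in a tube around $K$, as in \cite{Agoldrill}, gives a complete negatively curved metric on $O\setminus K$. So this orbifold is irreducible and atoroidal, and is not Seifert fibered.

The next statement follows from the Tameness Theorem \cite{Agol,CG} and Canary's covering theorem \cite{Canary}, after passing to torsion-free subgroups of finite index.

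\begin{fact}\label{covering}
Let $G$ be geometrically finite, and let $H<G$ be finitely generated and geometrically infinite. Then $G$ has finite covolume, and some finite index subgroup of $H$ is the fiber group of a finite manifold cover of $\BH^3/G$ that fibers over the circle.
\end{fact}

We also use the following consequence of Poincar\'e--Lefschetz duality. The orbifold statement is obtained by taking invariants in a finite regular manifold cover.

\begin{fact}\label{half}
If a compact orientable $3$-manifold has $m$ torus boundary components, its first homology over any field has dimension at least $m$. If $W$ is a compact orientable $3$-orbifold that is finitely covered by a manifold, and $V$ is a self-dual finite-dimensional complex representation of $\pi_1W$, then the image of $H^1(W;V)$ in $H^1(\partial W;V)$ is half-dimensional.
\end{fact}

\subsection{Cocycles and $L^2$-Betti numbers}\label{cocycles}
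Let $\CU(L)$ be the algebra of operators affiliated to the von Neumann algebra of a countable group $L$. For a finitely generated subgroup $H<L$, we have
$$\delta(H)=\dim_{\CU(L)}Z^1(H;\CU(L)),$$
see \cite{Luck,PT}. We need the following properties of $\delta$. The argument for (3) is that of Peterson--Thom \cite{PT}.

\begin{fact}\label{delta}
For finitely generated groups, the following hold.
\begin{enumerate}
\item $\delta(H)\leq\rank(H)$, and $\delta(\BZ)=1$.
\item If $H$ is generated by subgroups $H_1,\ldots,H_r$, then $\delta(H)\leq\sum\delta(H_i)$, with equality if $H$ is their free product.
\item If $H'=\langle H,s\rangle$ and $s$ commutes with an infinite order element of $H$, then $\delta(H')\leq\delta(H)$.
\item If $H$ is an infinite Kleinian group, then $-\chi(H)\leq\delta(H)-1$.
\end{enumerate}
\end{fact}

\begin{proof}
A cocycle is determined by its restrictions to generating subgroups, and in a free product these restrictions are arbitrary. This gives (1) and (2). For (3), suppose that a cocycle $\beta$ on $H'$ vanishes on $H$, and that $s$ commutes with $x\in H$ of infinite order. Then $(x-1)\beta(s)=0$. As $x-1$ is invertible in $\CU(H')$, we get $\beta=0$. For (4), the only $L^2$-Betti numbers that can be nonzero are in degrees $1$ and $2$, so the rational Euler characteristic is $\chi(H)=b_2^{(2)}(H)-b_1^{(2)}(H)$.
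\end{proof}

\subsection{Singular lines and circles of small order}\label{smallsection}
The two arguments below are well known; compare \cite{Lackenby} for the first and \cite{Sullivan} for the second.

\begin{proof}[Proof of Lemma \ref{small}]
Let $W$ be a compact orbifold with interior $O$. Suppose that $m$ singular circles have order divisible by $\ell$, and remove open tubular neighborhoods of them from the manifold $|W|$. The first homology of the result with $\BZ/\ell$ coefficients is a quotient of $\Gamma$. By Fact \ref{half} it has dimension at least $m$, so $m\leq k$.

Singular lines end at cone points of $\partial W$, so it suffices to count these. A closed orientable hyperbolic $2$-orbifold with $n$ cone points has $-\chi\geq n/126$, and Fact \ref{delta} gives
$$-\chi(\partial W)=-2\chi(\Gamma)\leq2k.$$
So at most $252k$ cone points lie on hyperbolic components of $\partial W$.

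Each Euclidean component has at most four cone points. To count such components, let $V=\mathrm{Sym}^{22}\BC^2$, viewed as the polynomials in a variable $\xi$ of degree at most $22$. This is a self-dual representation of $\PSL_2\BC$. After conjugation, the fundamental group of a Euclidean component $S$ consists of maps $g(z)=\zeta z+b$ with $\zeta^{12}=1$, and these act on $V$ by $(g\varphi)(\xi)=\zeta^{11}\varphi(g^{-1}\xi)$. The closed $V$-valued form
$$\omega=(z-\xi)^{22}\,dz$$
on $\BC$ satisfies $g^*\omega=\zeta^{12}\,g\omega=g\omega$, so it defines a class in $H^1(S;V)$. This class is nonzero, since taking the coefficient of $\xi^{22}$ sends $\omega$ to $dz$ on a torus covering $S$. By Fact \ref{half}, the number of Euclidean components is at most $2\dim H^1(\Gamma;V)\leq46k$.
\end{proof}

\section{Thom classes and first homology}\label{thom}

The preimage $\mathcal A_j\subset\BH^3$ of $K_j$ is a disjoint, locally finite union of geodesics. An orientation of $K_j$ gives a $\Gamma$-invariant orientation of the normal bundle of $\mathcal A_j$. We define $e_j$ to be the image of the equivariant Thom class under
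$$H^2_\Gamma(\BH^3,\BH^3\setminus\mathcal A_j;\BZ)\longrightarrow H^2_\Gamma(\BH^3;\BZ)=H^2(\Gamma;\BZ).$$

\begin{lemma}\label{classes}
The classes $e_j$ have the following properties.
\begin{enumerate}
\item $e_j$ is nonzero on every nontrivial finite subgroup of $\Gamma$ that fixes a component of $\mathcal A_j$.
\item $e_j$ pulls back to zero on $\Gamma_j=\pi_1(O\setminus K_j)$.
\item The subgroup $E\subset H^2(\Gamma;\BZ)$ generated by the $e_j$ has torsion-free rank at most $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
The restriction in (1) is the Euler class of a faithful rotation action of a finite cyclic group on a plane, which generates its second cohomology.

By construction, $e_j$ vanishes on the Borel construction of $\BH^3\setminus\mathcal A_j$. This space is connected with fundamental group $\Gamma_j$, and the second cohomology of the fundamental group of a space injects into that of the space. This proves (2).

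In $H^2(\Gamma;\BQ)=H^2(|O|;\BQ)$, the class $e_j$ is a multiple of the Poincar\'e dual of $[K_j]\in H_1(|O|;\BQ)$. Since $H_1(|O|;\BQ)=H_1(\Gamma;\BQ)$ has dimension at most $k$, we get (3).
\end{proof}

\begin{proof}[Proof of Lemma \ref{progress}]
As $R\cap P_v=\langle s_v\rangle$, the image of $H_v$ in $\bar H$ maps isomorphically onto $q(H_v)$. The torsion subgroup of $q(H_v)$ fixes a component of $\mathcal A_j$, so (1) follows from Lemma \ref{classes}(1).

The group $\Gamma_j$ is the quotient of $G$ by all the $s_v$ whose type is not $j$. If $j\notin T(H)$, the map $\bar H\to\Gamma$ therefore factors through $\Gamma_j$. So (2) follows from Lemma \ref{classes}(2).

For (3), let $E(H)$ be the image of $E$ in $H^2(\bar H;\BZ)$. A move from $H$ to $H'$ gives a surjection $\bar H\to\bar H'$ that commutes with the maps to $\Gamma$. Hence $J(H)\subset J(H')$, and we have surjections
$$E(H')\longrightarrow E(H),\qquad H_1(\bar H;\BZ)\longrightarrow H_1(\bar H';\BZ).$$
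Along a sequence of moves, then, the torsion-free rank of $E(H)$ is nondecreasing and the Betti number $b_1(\bar H)$ is nonincreasing. Both lie between $0$ and $k$. It suffices to show that one of them changes whenever $J$ does.

Suppose that $J(H)\neq J(H')$, so that $E(H')\to E(H)$ is not injective. If the two groups have the same torsion-free rank, then some nonzero torsion class in $H^2(\bar H';\BZ)$ pulls back to zero on $\bar H$. By the universal coefficient theorem, this class lies in $\mathrm{Ext}(H_1(\bar H'),\BZ)$. If $F$ is the kernel of $H_1(\bar H)\to H_1(\bar H')$, the exact sequence
$$\mathrm{Hom}(F,\BZ)\longrightarrow\mathrm{Ext}(H_1(\bar H'),\BZ)\longrightarrow\mathrm{Ext}(H_1(\bar H),\BZ)$$
shows that $F$ is infinite. So $b_1(\bar H')<b_1(\bar H)$.
\end{proof}

\section{Convex hulls, cusps and area}\label{hulls}

In this section we prove Proposition \ref{counting}, together with an estimate needed in \S\ref{moves}. Until \S\ref{countsection}, the subgroup $H$ is admissible and geometrically finite. It is nonelementary, since it surjects onto $\Gamma$.

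\subsection{The area of the boundary}\label{areasection}
Let $\Lambda$ be either $\Lambda(H)$, or the closed set $\Lambda(H)\cup Hv_0$ for some $v_0\in\CV$. Let $X\subset\BH^3$ be the convex hull of $\Lambda$.

By a theorem of Thurston \cite{Thurston,EM}, $\partial X/H$ is a complete hyperbolic $2$-orbifold in its intrinsic metric, homeomorphic to $(\partial\BH^3\setminus\Lambda)/H$. As usual, if $X$ lies in a plane then both of its sides are counted. When $\Lambda=\Lambda(H)$, this orbifold has finite area and Euler characteristic $2\chi(H)$. Adding the orbit of a point $v_0\notin\Lambda(H)$ creates one more puncture, which is a cusp of $\partial X/H$. So Gauss--Bonnet and Fact \ref{delta}(4) give
$$\area(\partial X/H)\leq2\pi(1-2\chi(H))\leq4\pi k.$$

For $v\in\CV$, let $B_v$ be the horoball given by $t>1$ in coordinates at $v$. By Shimizu's lemma, these horoballs are pairwise disjoint. If $a(v)$ is the area of $(\partial X\cap B_v)/H_v$, it follows that
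\begin{equation}\label{budget}
\sum_{v\in\CV/H}a(v)\leq\area(\partial X/H)\leq4\pi k.
\end{equation}
We will bound $a(v)$ from below by projecting. Note that Euclidean orthogonal projection to a vertical plane preserves $t$, and so does not increase hyperbolic area.

A point of $\CV$ is a parabolic fixed point of $G$, so it is not a conical limit point of $H$. By \S\ref{gf}, if $H_u=1$ then $u\notin\Lambda(H)$. In coordinates at such a point $u$, the set $\Lambda\setminus\{\infty\}\subset\BC$ is bounded, so every horizontal line that meets $X$ also meets $\partial X$.

A \emph{$\tau$-chain} in $\BC$ is a finite sequence of points in which consecutive terms are at distance at most $\tau$.

\begin{lemma}[Chains are short]\label{chains}
Suppose that $H_u=1$ and $\tau\geq1$. In coordinates at $u$, the endpoints of any $\tau$-chain in $\Lambda\setminus\{\infty\}$ are at distance at most $\tau(8\pi k+4)$.
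\end{lemma}

\begin{proof}
We may assume that the endpoints are $0$ and a real number $L>4\tau$. Take $x\in[2\tau,L-2\tau]$ that is not the real part of a point of the chain, and consider the convex set $X\cap\{\mathrm{Re}\,z=x\}$. The geodesic from $0$ to $L$ meets it at height at least $2\tau$. The geodesic between some two consecutive points of the chain meets it at height at most $\tau/2$. So it contains a point of each height $t\in(\tau,2\tau]$, and the horizontal line $\{\mathrm{Re}\,z=x\}$ at that height meets $\partial X$. Projecting to the plane $\{\mathrm{Im}\,z=0\}$, we get
$$4\pi k\geq a(u)\geq(L-4\tau)\int_\tau^{2\tau}\frac{dt}{t^2}=\frac{L-4\tau}{2\tau}.\qedhere$$
\end{proof}

For the rest of the section we take $\Lambda=\Lambda(H)$.

\begin{lemma}[Cusps cost area]\label{cusparea}
If $H_v\neq1$, then either $a(v)\geq\pi/64$, or $H_v$ has rank two and $X$ contains $\{t\geq2\}$ in coordinates at $v$.
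\end{lemma}

\begin{proof}
Call an open Euclidean disk \emph{empty} if it misses $\Lambda$. The open half-ball over an empty disk misses $X$. Let $\rho$ be the supremum of the radii of empty disks, with $\rho=0$ if there are none.

If $H_v$ has rank one then $\rho=\infty$, since $v$ is a bounded parabolic point. If $H_v$ has rank two, then $\rho$ is finite, and is attained if it is positive. In this case $X\supset\{t\geq\rho\}$, because every point outside $X$ lies in the half-ball over some empty disk. So we may assume that $\rho>2$. Rotate and translate so that $0\in\Lambda$ and a shortest nontrivial element of $H_v$ is translation by a real number $b\geq1$.

Suppose first that $\rho\leq4b$, and let $z_0$ be the center of an empty disk of radius $\rho$. The open disk of radius $\rho/8$ about $z_0$ embeds in $\BC/H_v$. Over each of its points lies a point of $\partial X$ with height between $\rho/2$ and $\rho$. These points are in $B_v$, so
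$$a(v)\geq\pi(\rho/8)^2/\rho^2=\pi/64.$$

Now suppose that $\rho>4b$, and write $z=x+iy$. Choose an empty disk of radius $4b$, whose center has imaginary part $y_0$. If $H_v$ has rank two, we can arrange that $0\leq y_0<w$, where $w>0$ generates the group of imaginary parts of elements of $H_v$. Take $0\leq x<b$ and $b<t\leq2b$. The point $(x,t)$ lies in $X$, since it is in the ideal triangle with vertices $0,b,\infty$. The point $(x+iy_0,t)$ does not, since it is in the half-ball over a translate of our disk by a multiple of $b$. So the horizontal segment between them meets $\partial X$. All these segments lie in $B_v$ and in one fundamental domain for $H_v$, so
$$a(v)\geq b\int_b^{2b}\frac{dt}{t^2}=\frac12.\qedhere$$
\end{proof}

\subsection{Convex cores that wrap many times}
We next show that if the convex core of $H$ covers one cusp of $\BH^3/G$ many times over, then it reaches into all $N$ of them. We will travel between cusps in the following version of the thick part.

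\begin{lemma}\label{thick}
There is a universal $\epsilon\in(0,1/50]$ and a connected set $\Theta\subset\BH^3$ such that
\begin{enumerate}
\item $\Theta$ contains the horosphere $\{t=3\}$, in coordinates at every $v\in\CV$,
\item each point of $\Theta$ is moved less than $2\epsilon$ by at most $720$ elements of $G$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the Margulis lemma, there is a universal $\mu\leq1/10$ such that the elements of $G$ that move a given point by at most $\mu$ generate an elementary group. Let $\epsilon=\mu/5$. Let $\Theta$ be the set of points that are moved at least $\mu$ by every element of $G$ whose order is infinite or at least $7$.

In a discrete elementary group, any two elements of such orders have the same fixed points in $\partial\BH^3$. So the complement of $\Theta$ is a locally finite union of open horoballs and open tubes about geodesics, with disjoint closures. Each of these has connected boundary, so $\Theta$ is connected. A point at height $3$ is moved at least $\log3$ by elements outside $P_v$, and at least $2\,\mathrm{arcsinh}(1/6)$ by nontrivial elements of $P_v$. This gives (1).

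Given $x\in\Theta$, the elements that move $x$ less than $2\epsilon$ generate an elementary group. This group has an abelian subgroup of index at most $60$ whose torsion subgroup is cyclic. If two of our elements $g,g'$ lie in the same left coset, then $g^{-1}g'$ moves $x$ less than $\mu$, and so has order at most $6$. A cyclic group has at most $12$ such elements, which gives (2).
\end{proof}

\begin{lemma}\label{wrap}
If $D$ is large enough and the geometrically finite subgroup $H$ is large, then $N\leq|T(H)|+Ck$.
\end{lemma}

\begin{proof}
For $x\in\BH^3$, let $n(x)$ be the number of cosets $gH\in G/H$ with $x\in gX$. Since $X/H$ is compact outside of its cusps, the family of these translates is locally finite. So $n$ is a $G$-invariant function of locally bounded variation, and its total variation on $\BH^3/G$ is at most $\area(\partial X/H)$. By the coarea formula, the perimeters in $\BH^3/G$ of the sets $\{n\geq d\}/G$, for $d=1,2,\ldots$, sum to at most $4\pi k$.

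Let $v$ be as in the definition of large. On the horoball $\{t\geq2\}$ at $v$, we have $n\geq[P_v:H_v]\geq Dk$. So for some $d\geq1$, the set $U=\{n\geq d\}$ contains this horoball and $U/G$ has perimeter at most $4\pi/D$.

For $x\in\Theta$, the ball $B(x,\epsilon)$ projects at most $720$-to-one to $\BH^3/G$. So the perimeter of $U$ in this ball is at most $720\cdot4\pi/D$. If $D$ is large enough, the relative isoperimetric inequality prevents $U$ from occupying exactly half of the ball. The proportion it occupies is continuous in $x$, and equals $1$ on the horosphere $\{t=3\}$ at $v$. As $\Theta$ is connected,
\begin{equation}\label{most}
\mathrm{vol}\big(U\cap B(x,\epsilon)\big)>\tfrac12\,\mathrm{vol}\,B(x,\epsilon)\qquad\text{for all }x\in\Theta.
\end{equation}

Now fix $j\notin T(H)$, let $\CV_j\subset\CV$ be the set of points of type $j$, and take coordinates at some $w\in\CV_j$. Let $A\geq\sqrt3/2$ be the Euclidean area of $\BC/P_w$, and let $\alpha(t)\leq A$ be the Euclidean area of the slice of $U/P_w$ at height $t$. Averaging \eqref{most} over the points $x$ of height $3$ gives $\int_2^4\alpha(t)\,dt\geq cA$. Since $\sqrt\alpha\geq\alpha/\sqrt A$, we get
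\begin{equation}\label{slices}
\int_2^4\sqrt{\alpha(t)}\,dt\geq c.
\end{equation}

For $u\in\CV_j$, consider the slice of $X$ at height $t$ in coordinates at $u$. Let $\lambda_u(t)$ and $\lambda'_u(t)$ be the Euclidean measures of its projections to the real and imaginary axes. As $U$ is covered by the translates of $X$,
$$\sqrt{\alpha(t)}\leq\Big(\sum_{u\in\CV_j/H}\lambda_u(t)\lambda'_u(t)\Big)^{1/2}\leq\sum_{u\in\CV_j/H}\frac{\lambda_u(t)+\lambda'_u(t)}2.$$
For these $u$ we have $H_u=1$, so every horizontal line that meets $X$ meets $\partial X$. Hence the integrals of $\lambda_u$ and $\lambda'_u$ over $[2,4]$ are each at most $16\,a(u)$. With \eqref{slices}, this gives
$$\sum_{u\in\CV_j/H}a(u)\geq c.$$
By \eqref{budget}, this can hold for at most $Ck$ values of $j$.
\end{proof}

\subsection{Counting cusps}\label{countsection}
Area does not detect the rank two cusps whose horoballs lie in the convex hull. We count the new ones with homology instead.

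\begin{lemma}\label{newcusps}
Let $H$ be admissible and let $S\subset\{1,\ldots,N\}$. Let $Q$ be the quotient of $H$ by all the subgroups $H\cap\langle s_v\rangle$ where the type of $v$ lies in $S$. If $\rank(Q)\leq k$, then $H$ has at most $Ck$ cusps whose type is not in $S$.
\end{lemma}

\begin{proof}
The space $H_1(Q;\BQ)$ has dimension at most $k$. It is obtained from $H_1(H;\BQ)$ by killing at most one class from each cusp with type in $S$.

Suppose that $H$ is geometrically finite. By Lemma \ref{cusparea} and \eqref{budget}, it has at most $256k$ cusps of rank one. Let $W$ be a compact orbifold with interior $\BH^3/H$, so that the rank two cusps of $H$ correspond to distinct tori in $\partial|W|$. Dehn fill the tori with type in $S$ along the slopes killed in $Q$. The resulting manifold has first Betti number at most $k+256k$. By Fact \ref{half}, this bounds the number of unfilled tori.

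Suppose now that $H$ is geometrically infinite. By Fact \ref{covering}, it has a finite index normal subgroup $F$ that is the fundamental group of a punctured orientable surface, and whose maximal parabolic subgroups are the peripheral ones. The classes of the punctures satisfy just one linear relation, so the kernel of
$$\bigoplus_{v\in\CV/F}H_1(F_v;\BQ)\longrightarrow H_1(F;\BQ)$$
has dimension at most $1$. Taking coinvariants under the finite group $H/F$ is exact over $\BQ$, so the same holds with $H$ in place of $F$. Therefore at most $k+1$ cusps of $H$ have type outside $S$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{counting}]
If $H$ is geometrically finite, (1) is Lemma \ref{wrap}. Otherwise, $H$ contains the kernel of a map from a finite index subgroup of $G$ to $\BZ$. So it meets every $P_v$ nontrivially, and $|T(H)|=N$.

For (2), note that $H$ is geometrically finite, and let $v$ be a cusp of $H$ of type $j\notin J(H)$. By Lemma \ref{progress}(1), the subgroup $q(H_v)$ of $\BZ\times\BZ/p_j$ is torsion-free. Hence
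$$[P_v:H_v]\geq p_j\geq Dk.$$
Since $H$ is not large, Lemma \ref{cusparea} gives $a(v)\geq\pi/64$. By \eqref{budget}, there are at most $256k$ such cusps.

For (3), apply Lemma \ref{newcusps} to $H'$ with $S=T(H)$. By the definition of a move, the group $Q$ is then a quotient of $\bar H$, so it has rank at most $k$. For (4), apply the same lemma to $H$ with $S=\emptyset$.
\end{proof}

\section{The proof of Lemma \ref{finding}}\label{moves}

It remains to construct the moves. We take an element of $H$ that maps to a rotation about $K_j$, and shorten it until it fixes a point of $\CV$. Length is measured in a space where the cusps have been coned off. Constructions of this kind, and the shortening property in Lemma \ref{corner}, are standard in the theory of Dehn filling; see \cite{DGO,FujiwaraManning}.

\subsection{Coning off the cusps}
In coordinates at $v\in\CV$, set $r=1-\log(t/2)$. The hyperbolic metric becomes
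$$dr^2+\tfrac14\,(e^{r-1})^2\,|dz|^2.$$
On the horoball $\{r\leq1\}=\{t\geq2\}$, replace $e^{r-1}$ by $\max(r,0)$ and collapse $\{r\leq0\}$ to a point, which we call the \emph{apex} $v$. The horoball becomes a Euclidean cone of radius $1$ over the plane $(\BC,|dz|/2)$. Directions at the apex are parametrized by $\BC$, and the angle between the directions $z$ and $z'$ is $\min(\pi,|z-z'|/2)$.

Doing this for all $v\in\CV$ gives a complete, simply connected length space $Y$ on which $G$ acts by isometries. We write $d$ for its metric. The natural map $\BH^3\to Y$ is $1$-Lipschitz, and distinct cones are at distance at least $2\log2>1$.

Both $Y$ and $Y/R$ are CAT(0). Indeed, the new warping function is convex, so $Y$ is nonpositively curved away from the apices \cite{AB}. The same is true of $Y/R$, because $q$ is injective on finite subgroups and so $R$ acts freely on $\BH^3$. Near an apex, $Y$ is a cone over a flat plane, and $Y/R$ is a cone over a flat cylinder of circumference at least $Dk/2$. If $D\geq4\pi$, both of these are cones over CAT(1) spaces, and so are CAT(0) by \cite[II.3.14]{BH}. Finally, $Y/R$ is simply connected since $R$ is generated by the $s_v$, and the Cartan--Hadamard theorem \cite[II.4.1]{BH} applies.

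We write $[v,w]$ for the geodesic in $Y$ between two apices. If $v\neq w$, let $z_v(w)\in\BC$ be its direction at $v$. In coordinates at $v$, the point $w\in\partial\BH^3$ is also a complex number, and the two are close.

\begin{lemma}\label{directions}
For distinct $v,w\in\CV$, we have $|z_v(w)-w|\leq30$ in coordinates at $v$.
\end{lemma}

\begin{proof}
Following a vertical line shows that a point of $\BH^3$ of height $t\leq2$ has image in $Y$ within distance $1+\log(2/t)$ of $v$. In other words, if its image is at distance at least $L$ from $v$, then $t\leq2e^{1-L}$.

The geodesic $[v,w]$ leaves the cone at $v$ at the point $(z_v(w),2)$, after one unit of length, and does not return. For $n\geq1$, consider its part at distance between $n$ and $n+1$ from $v$. Outside the cones, this part has Euclidean length at most $2e^{1-n}$. It meets at most one cone other than that at $v$. All points of that cone are at distance at least $n-2$ from $v$, so the corresponding horoball has Euclidean diameter at most $2e^{3-n}$. These arcs and horoballs form a chain from $(z_v(w),2)$ to $w$, so
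$$|z_v(w)-w|\leq\sum_{n\geq1}\big(2e^{1-n}+2e^{3-n}\big)<30.\qedhere$$
\end{proof}

Set $\tau=60+2\pi$. In a CAT(0) space, two geodesics that meet at angle $\pi$ concatenate to a geodesic. So for $y,y'\in\CV\setminus\{u\}$, Lemma \ref{directions} gives
\begin{equation}\label{through}
|y-y'|>\tau\text{ in coordinates at }u\quad\Longrightarrow\quad u\in[y,y'].
\end{equation}

\begin{lemma}\label{discrete}
For each $L$, only finitely many numbers less than $L$ occur as distances between apices.
\end{lemma}

\begin{proof}
Distinct apices are more than $2$ apart, so it is enough to consider geodesics $[v,w]$ with no apex in their interior. Such a geodesic, if shorter than $L$, crosses at most $L$ cones. It enters and leaves each at points whose distance along the horosphere is less than $\pi$. So the hyperbolic distance between $B_v$ and $B_w$ is at most $(1+\pi)L$. The horoballs are locally finite and $P_v$ acts cocompactly on $\partial B_v$, so there are only finitely many $G$-orbits of such pairs.
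\end{proof}

\begin{lemma}\label{corner}
Suppose that $v,w\in\CV$ are distinct and $w\in Rv$. Then there is an apex $u$ in the interior of $[v,w]$ and a nontrivial $\sigma\in\langle s_u\rangle$ such that $[u,v]$ and $\sigma[u,w]$ meet at an angle less than $\pi$.
\end{lemma}

\begin{proof}
The projection of $[v,w]$ to the CAT(0) space $Y/R$ has equal endpoints, so it is not a local geodesic. The projection $Y\to Y/R$ is a local isometry away from the apices. So the projected path makes an angle less than $\pi$ at the image of an interior apex $u$. This angle is the least angle between $[u,v]$ and $\sigma[u,w]$ over all $\sigma\in\langle s_u\rangle$, and $\sigma=1$ gives $\pi$.
\end{proof}

\subsection{Shortening an element}
From now on, we assume that $D>\tau(8\pi+5)$.

\begin{proposition}\label{shorten}
Let $H$ be admissible and geometrically finite. Suppose that $v\in\CV$ and $h\in H$ satisfy $hv\in Rv$ and $hv\neq v$. Then there is a move from $H$ to some $H'$, and an element $h'\in H'$, such that
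$$q(h')=q(h)\qquad\text{and}\qquad d(v,h'v)<d(v,hv).$$
\end{proposition}

\begin{proof}
Set $w=hv$, and take $u$ and $\sigma$ from Lemma \ref{corner}.

Suppose first that $H_u\neq1$. Then $s_u$ commutes with an infinite order element of $H$. By Fact \ref{delta}(3), the inclusion of $H$ in $H'=\langle H,s_u\rangle$ is a move. The element $h'=\sigma h$ is as required, since
$$d(v,\sigma w)<d(v,u)+d(u,\sigma w)=d(v,w).$$

Now suppose that $H_u=1$. Adjoining $s_u$ could increase $\delta$, so we will instead twist $H$ by conjugates of $\sigma$ along the orbit of $u$.

In coordinates at $u$, let $\Pi$ be the set of points that can be joined to $w$ by a $\tau$-chain in $Hv\setminus\{u\}$. The element $\sigma$ is a translation of length at least $Dk$, and it moves $z_u(w)$ to within $2\pi$ of $z_u(v)$. By Lemma \ref{directions},
$$|v-w|\geq Dk-\tau>\tau(8\pi k+4).$$
So Lemma \ref{chains}, applied to $\Lambda=\Lambda(H)\cup Hv$, shows that $v\notin\Pi$.

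For $g\in H$ and $y\in Hv$, set $\eta_g(y)=1$ if $y\in g\Pi$, and $\eta_g(y)=0$ otherwise. Then
\begin{equation}\label{labels}
\eta_g(y)\neq\eta_g(y')\quad\Longrightarrow\quad gu\in[y,y'].
\end{equation}
To see this, reduce to $g=1$ by equivariance. If $y$ or $y'$ equals $u$, there is nothing to prove. Otherwise $|y-y'|>\tau$ by the definition of $\Pi$, and \eqref{through} applies.

Let $\langle\xi\rangle$ be an infinite cyclic group. For $y,y'\in Hv$, define
$$\kappa(y,y')=\prod_{gu\in[y,y']}\big(g\xi g^{-1}\big)^{\eta_g(y')-\eta_g(y)}\ \in\ H*\langle\xi\rangle.$$
The product is over the finitely many points of $Hu$ on $[y,y']$, in order from $y$ to $y'$. Each such point determines $g$, since $H_u=1$. Note that $\kappa(gy,gy')=g\,\kappa(y,y')\,g^{-1}$ for all $g\in H$.

\begin{claim}\label{cocycle}
For all $y_1,y_2,y_3\in Hv$, we have $\kappa(y_1,y_2)\,\kappa(y_2,y_3)=\kappa(y_1,y_3)$.
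\end{claim}

\begin{proof}
Let $\{a,b,c\}=\{1,2,3\}$. Let $I_a$ be the set of points $gu$ for which $\eta_g(y_a)$ differs from both $\eta_g(y_b)$ and $\eta_g(y_c)$. For such points $\eta_g(y_b)=\eta_g(y_c)$, so the three sets $I_a$ are disjoint. By \eqref{labels}, $I_a$ is contained in both $[y_a,y_b]$ and $[y_a,y_c]$. Let
$$\beta_a=\prod_{gu\in I_a}\big(g\xi g^{-1}\big)^{\eta_g(y_b)-\eta_g(y_a)},$$
with the factors in order of distance from $y_a$. This is unchanged if $b$ is replaced by $c$.

The nontrivial factors of $\kappa(y_a,y_b)$ are those indexed by $I_a\cup I_b$. Moreover, $I_a$ precedes $I_b$ on $[y_a,y_b]$. For if $x'\in I_b$ came before $x\in I_a$, the geodesic $[y_a,y_c]$ would pass through $x'$ and then $x$, while $[y_b,y_c]$ would pass through $x$ and then $x'$. Each of $x,x'$ would then be strictly closer to $y_c$ than the other. So $\kappa(y_a,y_b)=\beta_a\beta_b^{-1}$, and the claim follows.
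\end{proof}

By Claim \ref{cocycle} and equivariance, the map
$$\Phi:H\longrightarrow H*\langle\xi\rangle,\qquad\Phi(g)=\kappa(v,gv)\,g$$
is a homomorphism. Let $f:H\to G$ be obtained from $\Phi$ by substituting $\sigma$ for $\xi$, and set
$$H'=f(H),\qquad h'=f(h).$$
Since $\sigma\in R$, we have $q\circ f=q$.

We check that $f$ is a move. If $\pi:H*\langle\xi\rangle\to H$ is the retraction that kills $\xi$, then $\pi\circ\Phi$ is the identity. So $\Phi$ is injective, and its image meets every conjugate of $\langle\xi\rangle$ trivially. Also, suppose that $L<H$ and that $\Phi(L)\subset\gamma H\gamma^{-1}$ for some $\gamma$. Then $\Phi|_L$ is conjugation by $\gamma\,\pi(\gamma)^{-1}$, so $f|_L$ is conjugation by an element of $G$.

This applies to $L=H_y$ for every $y\in\CV$. Indeed, $d(v,gv)\leq2d(v,y)$ for $g\in H_y$, so the number of factors in $\kappa(v,gv)$ is bounded. Hence $\Phi(H_y)$ has bounded orbits in the Bass--Serre tree of $H*\langle\xi\rangle$, and so lies in a conjugate of $H$. This verifies condition (1) in the definition of a move. Condition (2) holds because $f$ is onto $H'$.

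For condition (3), apply Kurosh's theorem to $\Phi(H)$. It gives a decomposition of $H$ as a free product of finitely generated subgroups $L_1,\ldots,L_r$ and $m$ infinite cyclic groups, where each $\Phi(L_i)$ lies in a conjugate of $H$. Then $f(L_i)\cong L_i$, and Fact \ref{delta} gives
$$\delta(H')\leq\sum_{i=1}^r\delta(f(L_i))+m=\sum_{i=1}^r\delta(L_i)+m=\delta(H).$$

Finally, we estimate $d(v,h'v)$. Let $x_1,\ldots,x_n$ be the points of $Hu$ on $[v,w]$, in order. Let $\sigma_i\in G$ be the image of the corresponding factor of $\kappa(v,w)$. Then $\sigma_i$ fixes $x_i$, and $h'v=\sigma_1\cdots\sigma_nw$. So
$$[v,x_1]\ \cup\ \sigma_1[x_1,x_2]\ \cup\ \sigma_1\sigma_2[x_2,x_3]\ \cup\cdots\cup\ \sigma_1\cdots\sigma_n[x_n,w]$$
is a path of length $d(v,w)$ from $v$ to $h'v$. For the index $i$ with $x_i=u$ we have $\sigma_i=\sigma$, because $w\in\Pi$ and $v\notin\Pi$. At the corresponding interior point, the path makes an angle less than $\pi$. So it is not a geodesic, and $d(v,h'v)<d(v,w)$.
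\end{proof}

\begin{proof}[Proof of Lemma \ref{finding}]
Choose $v\in\CV$ of type $j$. As $q(H)=\Gamma$, there is some $h\in H$ with $q(h)=q(m_v)$. Since $m_v$ fixes $v$, every element $h$ with this image satisfies $hv\in Rv$.

Apply Proposition \ref{shorten} repeatedly, for as long as the subgroup is geometrically finite and the element does not fix $v$. By Lemma \ref{discrete}, this stops after finitely many moves. If the final subgroup $H'$ is geometrically finite, then $H'_v$ contains an element with image $q(m_v)$, which has order $p_j>1$.
\end{proof}

\end{document}
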